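\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\des}{Des}
\DeclareMathOperator{\asc}{Asc}
\DeclareMathOperator{\Span}{Span}

\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bepsilon}{\boldsymbol{\epsilon}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CCP}{\mathcal{C}^{>0}}

\title{A cellular model for the parabolic coset poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Douvropoulos and Josuat-Verg\`es proved that the parabolic cosets of a finite Coxeter group form a Cohen-Macaulay poset. They expressed its homology character through the M\"obius function of the intersection lattice, and showed that the sign twist of this character is a sum of permutation characters indexed by the chambers in a generic half-space. We derive these three results from one construction. Quillen's fiber lemma replaces the poset by a union of copies of the Coxeter complex, and this union is a sphere with top-dimensional cells attached. Counting its simplices gives the M\"obius formula, and counting its cells gives the positive formula.
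\end{abstract}

\section{Introduction}

The cosets of a family of subgroups of a group form a poset under inclusion. The topology of such {\it coset posets} was studied by Abels and Holz~\cite{abelsholz} and by Brown~\cite{brown}. For a finite Coxeter group $W$ of rank $n$, the standard parabolic subgroups give the Coxeter complex $\CC$, a sphere whose homology carries the sign character $\bepsilon$.

Douvropoulos and Josuat-Verg\`es~\cite{djv} consider the poset $\PP$ obtained from all parabolic subgroups. Write $\bxi$ for the character of $W$ on $\tilde H_{n-1}(\PP-\{W\})$, and $\bphi_X$, $\bphi_I$ for the permutation characters on the cosets of parabolic subgroups $W_X$, $W_I$. Their main results are the following (the rest of the notation is recalled below).
\begin{itemize}
    \item The poset $\PP$ is Cohen-Macaulay \cite[Theorem~3.5]{djv}. This is Theorem~\ref{theo:cm} here.
    \item We have $\bxi=(-1)^n\sum_{X}\mu(X)\,\bphi_X$, where $X$ runs through the intersection lattice \cite[Theorem~4.1]{djv}. This is Theorem~\ref{theo:mobius}.
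    \item We have $\bxi\otimes\bepsilon=\sum_u\bphi_{\asc(u)}$, where $u$ runs through the chambers in a generic half-space \cite[Proposition~6.3 and Theorem~6.4]{djv}. This is Theorem~\ref{theo:positive}.
\end{itemize}
In~\cite{djv}, each result needs its own tools. The first uses EL-labelings of subposets of the intersection lattice and a Mayer-Vietoris induction over $W$. The second uses Whitney homology~\cite{sundaram}. The third is deduced from the second by an identity between virtual characters, which combines a theorem of Greene and Zaslavsky~\cite{greenezaslavsky}, a shelling of the {\it positive chamber complex} $\CCP$, and Solomon's formula~\cite{solomon}.

Of all these ingredients we keep only the shelling of $\CCP$, and we prove it in a few lines. The idea is to bring in $\CCP$ at the start, by forming the simplicial complex
\[
    \Gamma=\big\{(x,w(x)) \;:\; x\in\CCP,\ w\in W\big\}.
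\]
It is homotopy equivalent to $\PP-\{W\}$ (Proposition~\ref{prop:model}). Over each chamber of $\CCP$ lies a copy of the sphere $\CC$, and the copy over the chamber $u\neq e$ adds one top-dimensional cell for each coset of $W_{\asc(u)}$ (Proposition~\ref{prop:cells}). The three theorems are read off from this description. Besides textbook facts on reflection groups and cell complexes, the only result we import is Quillen's fiber lemma.

Several of the ideas have earlier sources. The union of the graphs of the elements of $W$ is the {\it separating variety} of invariant theory. Dufresne and Jeffries~\cite[Lemma~2.2]{dufresnejeffries} describe its intersection poset in terms of cosets, and they also treat its shellability (see Section~\ref{sec:final}). The complex $\Gamma$ is the part of this union that lies over $\CCP$. It can also be seen as a case of the basic construction of~\cite[Chapter~5]{davis}, or as a colored analogue of the Segre products of~\cite{bjornerwelker}. The complex $\CCP$ and its relation to descents come from Bastidas, Hohlweg, and Saliola~\cite{bhs}. Our contribution is the use of $\Gamma$ and its cells to obtain the three theorems together.

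\section{The parabolic coset poset}

Let $W$ act as a reflection group on a Euclidean space $V$ of dimension $n\geq1$, fixing no nonzero vector. A {\it flat} is an intersection of reflecting hyperplanes. The flats, ordered by reverse inclusion, form the {\it intersection lattice} $\LL$. We write $\mu(X):=\mu(X,\{0\})$, where $\mu$ is its M\"obius function.

The pointwise stabilizer $W_X$ of a flat $X$ is called a {\it parabolic subgroup}. It is generated by the reflections that fix $X$, so it is a reflection group on $X^\perp$, and its own parabolic subgroups are the $W_Y$ with $Y\supset X$. We have $W_X\subset W_Y$ if and only if $X\supset Y$. See~\cite[Section~1.12]{humphreys}. Let $\bphi_X$ be the permutation character of $W$ on $W/W_X$.

\begin{defi}
Let $\PP:=\{wW_X : w\in W,\ X\in\LL\}$, ordered by inclusion, with $W$ acting by left multiplication. Put $\bar\PP:=\PP-\{W\}$ and $\hat\PP:=\PP\cup\{\varnothing\}$.
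\end{defi}

The cosets that contain a given element of $W$ form a copy of $\LL$, so $\hat\PP$ is graded and the order complex of $\bar\PP$ has dimension $n-1$. A $d$-dimensional complex is {\it spherical} if it is homotopy equivalent to a wedge of $d$-spheres. (A point counts as an empty wedge, and the empty space as a $(-1)$-sphere.) We say that $\PP$ is {\it Cohen-Macaulay} if every open interval of $\hat\PP$ has a spherical order complex.

We use the fiber lemma in the following form.

\begin{lemm}[{Quillen, \cite[Proposition~1.6]{quillen}}] \label{lemm:quillen}
Let $\pi$ be an order-reversing map from the nonempty faces of a finite simplicial complex $\Delta$ to a finite poset $Q$. Suppose that for each $q\in Q$, the faces $\sigma$ with $\pi(\sigma)\geq q$ form a contractible subcomplex. Then $\pi$ induces a homotopy equivalence from the barycentric subdivision of $\Delta$ to the order complex of $Q$.
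\end{lemm}

\section{The positive chamber complex}

Let $S$ be the set of simple reflections and $F$ the open fundamental chamber. The simple roots $\alpha_s$ satisfy $\langle\alpha_s|\alpha_t\rangle\leq0$ for $s\neq t$. Let $(\omega_s)_{s\in S}$ be the dual basis, and put $\Omega_K:=\{\omega_s: s\in K\}$ for $K\subset S$. For $I\subset S$, let $W_I$ be the subgroup generated by $I$, and $\bphi_I$ the permutation character on $W/W_I$. The set of {\it descents} of $u\in W$ is $\des(u):=\{s\in S:\ell(us)<\ell(u)\}$, and the set of {\it ascents} is $\asc(u):=S-\des(u)$.

We view the {\it Coxeter complex} $\CC$ as the simplicial complex whose faces are the sets of vectors $w(\Omega_K)$. Its {\it chambers} are the faces $w(\Omega_S)$. The following facts are standard, see~\cite[Chapter~1]{humphreys} and~\cite[Chapters~1--3]{abramenkobrown}.
\begin{itemize}
    \item[(C1)] The cones spanned by the faces form a complete simplicial fan, so $\CC$ is an $(n-1)$-sphere. Each flat is a union of such cones, and the linear span of each face is a flat.
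    \item[(C2)] Each orbit of faces contains exactly one face of any given chamber. The stabilizer $W_f$ of a face $f$ equals $W_{\Span(f)}$, and the stabilizer of $\Omega_K$ is $W_{S-K}$. The link of $f$ is the Coxeter complex of $W_f$, hence a sphere.
    \item[(C3)] Each coset of $W_I$ has a unique shortest element $u$, characterized by $I\subset\asc(u)$. If $s\in\asc(u)$, then $u(\alpha_s)$ is a positive root.
\end{itemize}

Fix a vector $\rho\in F$ that is orthogonal to no vertex of $\CC$. Let $H^+$ and $H^-$ be the half-spaces where $\langle\,\cdot\,|\rho\rangle$ is nonnegative and nonpositive, respectively.

\begin{defi}
Let $\CCP$ be the complex of faces of $\CC$ contained in $H^+$. For $X\in\LL$, let $\CCP_X$ be the complex of faces contained in $H^+\cap X$.
\end{defi}

We need two properties of these complexes. The first is a case of the contractibility of the bounded complex of an affine arrangement~\cite[Section~4.5]{blswz}.

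\begin{lemm} \label{lemm:contractible}
For every flat $X\neq\{0\}$, the complex $\CCP_X$ is contractible.
\end{lemm}

\begin{proof}
Since $X$ contains a vertex, the convex set $U:=\{x\in X:\langle x|\rho\rangle>0\}$ is nonempty. Realize $\CCP_X$ inside $U$ as the union of the convex hulls of its faces. By (C1), each $x\in U$ is uniquely a positive combination of the vertices of a face contained in $X$, and the coefficients depend continuously on $x$. At least one of these vertices lies in $H^+$. Delete the terms whose vertex is not in $H^+$, and rescale so that the remaining coefficients have sum $1$. This retracts $U$ onto $\CCP_X$, and a retract of a contractible space is contractible.
\end{proof}

A list $f_1,\dots,f_N$ of the chambers of $\CCP$ is a {\it shelling} if these chambers cover $\CCP$ and each $f_k$ has a face $r_k$, its {\it restriction}, such that the faces of $f_k$ lying in no earlier chamber are exactly those containing $r_k$. Note that $r_k=\varnothing$ if and only if $k=1$. For earlier forms of the second property, see~\cite{bhs} and~\cite[Theorem~5.6]{djv}.

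\begin{lemm} \label{lemm:shelling}
List the chambers $u(\Omega_S)$ of $\CCP$ by weakly increasing length of $u$. This is a shelling, and the restriction of $u(\Omega_S)$ is $u(\Omega_{\des(u)})$.
\end{lemm}

\begin{proof}
The chambers of $\CC$ that contain a face $f=u(\Omega_K)$ are indexed by the coset $uW_{S-K}$. By (C3), $u$ is the shortest element of this coset if and only if $\des(u)\subset K$. So it suffices to show that if $f\in\CCP$ and $\des(u)\subset K$, then $u(\Omega_S)\in\CCP$.

Put $\lambda:=u^{-1}(\rho)$. The coefficient of $\alpha_s$ in $\lambda$ is $\langle u(\omega_s)|\rho\rangle$, so we must show that no coefficient is negative. Write $\lambda=\lambda_+-\lambda_-$, where $\lambda_+$ and $\lambda_-$ are positive combinations of disjoint sets of simple roots. If $\alpha_s$ occurs in $\lambda_-$, then $s\notin K$ because $f\in\CCP$. Hence $s$ is an ascent of $u$, and $\langle\lambda|\alpha_s\rangle=\langle\rho|u(\alpha_s)\rangle>0$. Since distinct simple roots have nonpositive inner products, we get
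\[
    0\leq\langle\lambda|\lambda_-\rangle
    =\langle\lambda_+|\lambda_-\rangle-\langle\lambda_-|\lambda_-\rangle
    \leq-\langle\lambda_-|\lambda_-\rangle .
\]
Thus $\lambda_-=0$.
\end{proof}

\section{Topology of the parabolic coset poset}

\begin{defi}
Let $\Gamma$ be the simplicial complex whose faces are the sets
\[
    [f,w]:=\big\{(p,w(p)) \;:\; p\in f\big\}
    \qquad (f\in\CCP,\ w\in W).
\]
The group $W$ acts on the second coordinate, so that $v\cdot[f,w]=[f,vw]$.
\end{defi}

Observe that $[f,w]=[f',w']$ if and only if $f=f'$ and $wW_f=w'W_f$.

\begin{prop} \label{prop:model}
The map $\pi:[f,w]\mapsto wW_f$ induces a $W$-equivariant map $\Gamma\to\bar\PP$ which is a homotopy equivalence. In particular, $\Gamma$ and $\bar\PP$ have isomorphic homology as $W$-modules.
\end{prop}

\begin{proof}
The map $\pi$ is equivariant and order-reversing, and $W_f\neq W$ when $f\neq\varnothing$. Take $vW_X\in\bar\PP$, so that $X\neq\{0\}$. We have $wW_f\supset vW_X$ if and only if $vW_f=wW_f$ and $W_f\supset W_X$, that is, if and only if $[f,w]=[f,v]$ and $f\subset X$. So the faces $\sigma$ with $\pi(\sigma)\geq vW_X$ form a copy of $\CCP_X$. Lemmas~\ref{lemm:contractible} and~\ref{lemm:quillen} give the result.
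\end{proof}

Now take any shelling $f_1,\dots,f_N$ of $\CCP$, with restrictions $r_1,\dots,r_N$. One exists by Lemma~\ref{lemm:shelling}. Let $\Gamma_k$ be the subcomplex of $\Gamma$ formed by the faces $[f,w]$ with $f\subset f_j$ for some $j\leq k$. Thus $\Gamma_N=\Gamma$.

\begin{prop} \label{prop:cells}
The complex $\Gamma_1$ is equivariantly isomorphic to $\CC$. For $k>1$, the complex $\Gamma_k$ is obtained from $\Gamma_{k-1}$ by attaching $(n-1)$-cells indexed by $W/W_{r_k}$, and the character of $H_{n-1}(\Gamma_k,\Gamma_{k-1})$ is $\bphi_{\Span(r_k)}\otimes\bepsilon$.
\end{prop}

\begin{proof}
By (C2), the second projection $[f,w]\mapsto w(f)$ is an equivariant isomorphism from the subcomplex $\{[f,w]: f\subset f_k,\ w\in W\}$ onto $\CC$. For $k=1$, this is the first claim.

Let $k>1$. The faces of $\Gamma_k$ that are not in $\Gamma_{k-1}$ are the $[f,w]$ with $r_k\subset f\subset f_k$. They correspond to the faces of $\CC$ that contain a translate $w(r_k)$. By (C2), no face contains two distinct translates. So these faces make up the disjoint union of the open stars of the $w(r_k)$, for $wW_{r_k}\in W/W_{r_k}$. The closed star of $w(r_k)$ is the join of a nonempty simplex with its link, which is a sphere. It is therefore an $(n-1)$-ball, whose interior is the open star and whose boundary lies in $\Gamma_{k-1}$. These balls are the required cells.

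Orient each cell as a part of the sphere $\CC$. An element $v\in W$ permutes the cells as it permutes $W/W_{r_k}$, and it multiplies orientations by $\det(v)=\bepsilon(v)$. This gives the character.
\end{proof}

\begin{theo} \label{theo:cm}
Every open interval of $\hat\PP$ is spherical, that is, $\PP$ is Cohen-Macaulay.
\end{theo}

\begin{proof}
Every map from an $(n-2)$-sphere to a wedge of $(n-1)$-spheres is null-homotopic. So attaching $(n-1)$-cells to a spherical complex of dimension $n-1$ keeps it spherical. By Proposition~\ref{prop:cells}, each $\Gamma_k$ is spherical. By Proposition~\ref{prop:model}, so is $\bar\PP$.

Now let $(x,y)$ be any nonempty open interval of $\hat\PP$. After a translation, $y$ is a nontrivial parabolic subgroup, and $x$ is either empty or a parabolic subgroup. Replacing $W$ by $y$, we may assume $y=W$. If $x=\varnothing$, the interval is $\bar\PP$. If $x=W_X$, it is the interval $(X,\{0\})$ of $\LL$.

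For this last case, which is classical (see Folkman~\cite{folkman}), let $d:=\dim(X)$. The map $f\mapsto\Span(f)$ sends the nonempty faces of the $(d-2)$-skeleton of $\CCP_X$ to $(X,\{0\})$ and reverses the order. The faces with $\Span(f)\geq Y$ form $\CCP_Y$. By Lemmas~\ref{lemm:contractible} and~\ref{lemm:quillen}, the interval is homotopy equivalent to the $(d-2)$-skeleton of a contractible complex, hence to a wedge of $(d-2)$-spheres.
\end{proof}

\section{Homology character}

By Proposition~\ref{prop:model}, $\bxi$ is the character of $\tilde H_{n-1}(\Gamma)$, and the other reduced homology groups of $\Gamma$ vanish. We compute $\bxi$ first from the simplices of $\Gamma$, then from its cells.

\begin{theo} \label{theo:mobius}
Let $\Theta$ be a set of representatives of the $W$-orbits in $\LL$, and let $N(W_X)$ be the normalizer of $W_X$. Then
\begin{align*}
    (-1)^n\,\bxi
    =\sum_{f\in\CCP}(-1)^{\#f}\,\bphi_{\Span(f)}
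    =\sum_{X\in\LL}\mu(X)\,\bphi_X
    =\sum_{X\in\Theta}\mu(X)\,[W:N(W_X)]\,\bphi_X .
\end{align*}
\end{theo}

\begin{proof}
For a fixed $f\in\CCP$, possibly empty, the faces $[f,w]$ form a copy of $W/W_f$. Orient them all by one ordering of $f$. The action of $W$ preserves these orientations, so they contribute $\bphi_{\Span(f)}$ to the augmented chain complex of $\Gamma$, in degree $\#f-1$. The first equality is then the Hopf trace formula: the alternating sum of the characters is the same for a complex and for its homology.

Let $m(X)$ be the sum of $(-1)^{\#f}$ over the faces $f\in\CCP$ with $\Span(f)=X$. We have $m(\{0\})=1$. For $X\neq\{0\}$, Lemma~\ref{lemm:contractible} gives
\[
    \sum_{Y\in\LL,\ Y\subset X}m(Y)=\sum_{f\in\CCP_X}(-1)^{\#f}=0 .
\]
This is the recursion that defines $\mu(X)$, so $m=\mu$ and the second equality follows. The third one groups the flats into orbits, the setwise stabilizer of $X$ being $N(W_X)$.
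\end{proof}

\begin{theo} \label{theo:positive}
For every shelling of $\CCP$, with restrictions $r_1,\dots,r_N$, we have
\begin{equation} \label{eq:shelling}
    \bxi\otimes\bepsilon=\sum_{k=1}^N\bphi_{\Span(r_k)} .
\end{equation}
In particular,
\begin{equation} \label{eq:ascents}
    \bxi\otimes\bepsilon
    =\sum_{\substack{u\in W\\ u(F)\subset H^+}}\bphi_{\asc(u)}
    =\sum_{\substack{u\in W\\ u(F)\subset H^-}}\bphi_{\des(u)} .
\end{equation}
\end{theo}

\begin{proof}
Each $\Gamma_k$ is spherical of dimension $n-1$, so for $k>1$ the sequence
\begin{equation} \label{eq:exact}
    0\to\tilde H_{n-1}(\Gamma_{k-1})\to\tilde H_{n-1}(\Gamma_k)\to H_{n-1}(\Gamma_k,\Gamma_{k-1})\to0
\end{equation}
is exact. The sphere $\Gamma_1$ has character $\bepsilon=\bphi_{\Span(r_1)}\otimes\bepsilon$. Adding the characters given by Proposition~\ref{prop:cells}, we obtain~\eqref{eq:shelling}.

For the shelling of Lemma~\ref{lemm:shelling}, the restriction $u(\Omega_{\des(u)})$ has stabilizer $uW_{\asc(u)}u^{-1}$. This gives the first equality in~\eqref{eq:ascents}. For the second, let $w_\circ$ be the longest element of $W$. Then $uw_\circ(F)=-u(F)$ and $\des(uw_\circ)=w_\circ\asc(u)w_\circ$, so $u\mapsto uw_\circ$ matches the two sums term by term.
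\end{proof}

The flat $\Span(r_k)$ is the type $\tau(f_k)$ of~\cite[Proposition~6.3]{djv}, because $r_k$ is the intersection of the panels of $f_k$ that lie in no earlier chamber.

\begin{rema}
For $W=\mathfrak{S}_3$, the complex $\CC$ is a hexagon and $\CCP$ is a path with two edges. So $\Gamma$ consists of two hexagons glued along three alternate vertices. The first hexagon contributes $\bepsilon$. The second adds three arcs, which contribute $\bphi_{\{s\}}\otimes\bepsilon$ for a simple reflection $s$. Hence $\bxi$ has dimension $4$.
\end{rema}

\section{Final remarks}
\label{sec:final}

The cells give more than a character identity. The sequences~\eqref{eq:exact} are exact over $\mathbb{Z}$, and the proof of Proposition~\ref{prop:cells} identifies their last term with $\mathbb{Z}[W/W_{r_k}]\otimes\bepsilon$. Every extension of one permutation $\mathbb{Z}W$-module by another splits, by Shapiro's lemma and the vanishing of $H^1(G,\mathbb{Z})$ for finite $G$. By induction on $k$, we get an isomorphism of $\mathbb{Z}W$-modules
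\[
    \tilde H_{n-1}(\bar\PP;\mathbb{Z})\otimes\bepsilon
    \;\simeq\bigoplus_{u(F)\subset H^+}\mathbb{Z}[W/W_{\asc(u)}] .
\]

We close with a comment on~\cite[Theorem~4.3]{dufresnejeffries}, which we have not used. It asserts that the coset poset is shellable whenever all isotropy subgroups are reflection groups, and so it bears on Theorem~\ref{theo:cm} but not on the two character formulas. The argument in the arXiv version adds the group elements one at a time, in any order where each differs from an earlier one by a reflection. This condition alone is not enough. For $W=(\mathbb{Z}/2)^3$, the poset $\bar\PP$ is dual to the face poset of the boundary of an octahedron, and the elements $000,100,110,111,011$ give five triangles whose union has the homotopy type of a circle. Such a union cannot be an initial segment of a shelling in dimension $2$.

\end{document}
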